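\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.0in, right=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}

\newcommand{\chif}{\chi_{f}}
\newcommand{\ch}{{\textrm{ch}}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\ph}{\varphi}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\len}[1]{\left\| #1 \right\|}

\begin{document}
\title{$K_6$-free graphs with maximum degree 6 are $11/2$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\Delta\ge 6$, then every graph with maximum degree at most
$\Delta$ and no clique of size $\Delta$ has fractional chromatic number at most
$\Delta-\frac12$. This bound is sharp when $\Delta\in\set{6,7,8}$, and it proves
a conjecture of Edwards and King. For these degrees, the best previous bound was
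$\Delta-\frac18$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{fractional $k$-coloring} of a graph $G$ gives each vertex a subset of the
interval $[0,k)$ of total length 1, so that the two ends of each edge get disjoint
sets. The least $k$ for which this is possible is the \emph{fractional chromatic
number}, $\chif(G)$; see~\cite{SU} for equivalent definitions.

Brooks' Theorem says that a graph with maximum degree $\Delta\ge3$ and no
$K_{\Delta+1}$ is $\Delta$-colorable. Borodin and Kostochka~\cite{BK} conjectured
that if we also forbid $K_\Delta$, and $\Delta\ge 9$, then we save a further color.
Reed~\cite{Reed} proved this for large $\Delta$. For $\Delta\in\set{6,7,8}$ we
cannot save a whole color, even fractionally. Expand the vertices of a 5-cycle into
cliques of sizes
\[
(3,2,2,2,2),\qquad (3,3,2,3,2),\qquad\mbox{or}\qquad (3,3,3,3,3).
\]
The resulting graph has maximum degree $\Delta$ equal to 6, 7, or 8, and it has no
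$K_\Delta$. Since it has $2\Delta-1$ vertices and independence number 2, its
fractional chromatic number is at least $\Delta-\frac12$.

King, Lu, and Peng~\cite{KLP} showed that we can always save some fixed part of a
color. They proved $\chif(G)\le\Delta-\frac2{67}$ for every connected
$K_\Delta$-free graph $G$ with maximum degree $\Delta\ge4$, except for $C_8^2$ and
$C_5\boxtimes K_2$. Edwards and King~\cite{EK} improved this for $\Delta\ge 6$, and
conjectured that for $\Delta\in\set{6,7,8}$ the correct bound is $\Delta-\frac12$.
The best bound we know of for these degrees is $\Delta-\frac18$, due to Hu and
Peng~\cite{HP}. In Section~\ref{fractional}, we prove the conjecture.

\begin{maintheorem}
Let $\Delta\ge 6$. Every $K_\Delta$-free graph $G$ with maximum degree at most
$\Delta$ has $\chif(G)\le\Delta-\frac12$.
\end{maintheorem}

In particular, if such a graph has $n$ vertices, then it has an independent set of
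size at least $\frac{2n}{2\Delta-1}$. The two exceptional graphs above show that
the hypothesis $\Delta\ge6$ is needed. The whole difficulty lies in the case
$\Delta=6$, from which the others follow by a standard induction.

The fractional version of Reed's Conjecture~\cite[Ch.~21]{MR} says that
$\chif(G)\le\frac12(\Delta+1+\omega)$, where $\omega$ is the clique number. When
$\Delta=6$ and $\omega\le 4$, this gives exactly $\frac{11}2$. So the obstacle is
the 5-cliques, and we have no room to spare on the rest of the graph.

Our plan comes from the proof by Cranston and Rabern~\cite{CR} that planar graphs
are $\frac92$-colorable. They give each vertex two colors out of nine. To show that
a configuration is \emph{reducible} (absent from a minimal counterexample), they
make non-adjacent vertices share colors, and then finish a small list-coloring
problem using the odd color that is left over. A discharging argument then shows
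that no minimal counterexample exists. We do the same with two colors out of
eleven, but must change both halves of the proof. They force colors to be shared by
contracting edges, which would violate our degree bound. We instead use that two
long lists must overlap, and we add edges to keep other lists apart. Their charges
come from Euler's Formula. Ours come from a random independent set, and it is only
in expectation that their sum is negative.

We end this section with some terminology. A \emph{$k$-clique} is a clique with $k$
vertices. A vertex is \emph{complete} to a set if it is adjacent to every vertex in
the set. For a function $w$ on the vertices, $w(S)$ means $\sum_{v\in S}w(v)$. All
sets of colors are finite unions of intervals, and $\len{A}$ is the total length of
$A$. A \emph{unit set} is a set of length 1.

\section{Fractional Coloring of $K_\Delta$-free Graphs}
\label{fractional}

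Throughout this section, a \emph{minimal $G$} is a graph with as few vertices as
possible that has maximum degree at most 6, has no $K_6$, and has
$\chif(G)>\frac{11}2$. We first show that the 5-cliques of a minimal $G$ are only
loosely attached to the rest of the graph. We then study its optimal fractional
colorings, and finally reach a contradiction by discharging.

It is convenient to double all lengths. So a \emph{coloring} $\ph$ gives each vertex
a subset of $[0,11)$ of length 2, with adjacent vertices getting disjoint sets. When
part of $G$ is colored, the \emph{list} of an uncolored vertex is the set of colors
that appear on none of its neighbors. If we name a vertex $y$ that may not exist,
then in its absence we take $\ph(y)=\emptyset$. The following form of Hall's Theorem
is immediate from the Max-flow Min-cut Theorem.

\begin{fact}\label{hall}
We can color a clique from its lists if, for each $j$, the union of any $j$ of its
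lists has length at least $2j$.
\end{fact}

\begin{lem}\label{four}
A minimal $G$ has no two vertices that are complete to the same $4$-clique.
\end{lem}
\begin{proof}
Let $C=\set{c_1,c_2,c_3,c_4}$ be a clique. Since $G$ has no $K_6$, the vertices
complete to $C$ are pairwise non-adjacent. Suppose first that there are three of
them, $t_1,t_2,t_3$. Delete these and $C$, and color the rest by minimality. Each
$t_i$ has a list of length at least 7, so any two of these lists overlap in length
at least 3. Choose disjoint unit sets $A_{12},A_{13},A_{23}$, with $A_{ij}$ in the
lists of both $t_i$ and $t_j$, and color $t_i$ with the two sets that have index
$i$. This leaves colors of length 8 for $C$, so the coloring extends. Thus no
4-clique has three vertices complete to it.

Now suppose that $t$ and $t'$ are complete to $C$. Let $S=C\cup\set{t,t'}$, and let
$y_i$ be the neighbor of $c_i$ outside $S$. We claim that every coloring $\ph$ of
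$G-S$ with $\len{\bigcap_i\ph(y_i)}\le1$ extends to $G$. The lists of $t$ and $t'$
overlap in length at least 3, so we give these vertices the same set. Each $c_i$ now
has a list of length at least 7, and the union of the four lists has length at least
8. So Fact~\ref{hall} proves the claim.

Hence every $y_i$ exists. By the first paragraph, they are not all equal. If
$y_i\ne y_j$, then $G-S+y_iy_j$ has maximum degree at most 6, and by the claim it
has no coloring. So it contains $K_6$. This means that in $G$ the vertices $y_i$ and
$y_j$ are non-adjacent, and both are complete to a 4-clique $C_{ij}$ that avoids
$S$. In particular, each $y_i$ has at most two neighbors in $C$.

Suppose that three of the $y_i$ are distinct, say $y_1,y_2,y_3$. By the first
paragraph, $C_{12}\ne C_{13}$. Both cliques lie among the at most five neighbors of
$y_1$ outside $C$, so they share exactly three vertices. Each shared vertex has four
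neighbors in $C_{12}\cup C_{13}$ and is also adjacent to $y_1,y_2,y_3$, which is
impossible.

So the $y_i$ are just two vertices, $y$ and $y'$. The neighbors of each are two
vertices of $C$ and the four vertices of a common clique $C'$. Color
$G-(S\cup C'\cup\set{y,y'})$ by minimality. Fix $c\in C'$, and note that $c$ has at
most one colored neighbor. Give $y$ a set containing the colors of that neighbor,
and give $y'$ a set that meets $\ph(y)$ in length exactly 1. Now $c$ has a list of
length 8, and each other vertex of $C'$ has a list of length at least 6. So we can
color $C'$ by Fact~\ref{hall}. By the claim, this coloring extends to $G$, a
contradiction.
\end{proof}

In the next two proofs we color a few vertices so that they use few colors in total.
We may first give a vertex only part of its set, and complete it later. The
\emph{savings} on a set of vertices is the sum of the lengths of their sets minus
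the length of their union. Giving more colors to these vertices never decreases the
savings.

\begin{lem}\label{three}
A minimal $G$ has no vertex outside a $5$-clique with three neighbors in that
clique.
\end{lem}
\begin{proof}
Let $Q=\set{q_1,\ldots,q_5}$ be a clique, and let $x\notin Q$ be adjacent to
$q_1,q_2,q_3$. By Lemma~\ref{four}, $x$ is adjacent to neither $q_4$ nor $q_5$. For
$i\le 3$, let $y_i$ be the neighbor of $q_i$ outside $Q\cup\set{x}$.

Suppose that some $y_i$ does not exist, or that two of them are distinct. Delete
$Q\cup\set x$, and in the latter case join two distinct $y_i$ by an edge. By
Lemma~\ref{four} this creates no $K_6$, so we get a coloring with
$\ph(y_1)\cap\ph(y_2)\cap\ph(y_3)=\emptyset$. The lists of $x$ and $q_4$ have
lengths at least 5 and 7, so we can color these vertices to share a unit set. Next
color $q_5$. The colors on $x,q_4,q_5$ have total length at most 5. So each of
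$q_1,q_2,q_3$ has a list of length at least 4, and the union of these lists has
length at least 6. Fact~\ref{hall} now extends the coloring to $G$.

Thus $y_1=y_2=y_3$; call this vertex $y$. Like $x$, it is adjacent to neither $q_4$
nor $q_5$. Color $G-(Q\cup\set{x,y})$ by minimality, and let $X,Y,L_4,L_5$ be the
lists of $x,y,q_4,q_5$. It suffices to get savings 3 on these four vertices, since
then colors of length 6 remain for $q_1,q_2,q_3$. Each of the four lists is long
enough that any partial choice can be completed greedily.

If $x$ and $y$ are adjacent, then all four lists have length at least 7. Give $x$
and $q_4$ a common set of length 2, and give $y$ and $q_5$ a common unit set
disjoint from it.

If they are non-adjacent, then $X$ and $Y$ have length at least 5. Choose unit sets
$A\subseteq X\cap L_4$ and $B\subseteq Y\cap L_5$. Give $A$ to $x$ and $q_4$, give
$B$ to $y$, and give $B\setminus A$ to $q_5$. This saves 2. The lengths of
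$X\setminus A$, $Y\setminus B$, and $L_4\setminus(A\cup B)$ sum to at least 13, so
some unit set consists of colors that each lie in at least two of them. Give each
such color to two corresponding vertices among $x,y,q_4$. This saves 1 more.
\end{proof}

\begin{lem}\label{six}
In a minimal $G$, every set of six vertices contains at least three non-adjacent
pairs.
\end{lem}
\begin{proof}
Suppose not. By Lemmas~\ref{four} and~\ref{three}, the set has exactly two
non-adjacent pairs, $uu'$ and $vv'$, and they are disjoint. Delete the six vertices
and color the rest. The lists of $u,u',v,v'$ have length at least 7. Give $u$ and
$u'$ the same set, and then color $v$ and $v'$ to share a unit set. The two
remaining vertices began with lists of length at least 9, and each has lost at most
5. So we can color them as well.
\end{proof}

\begin{lem}\label{two}
A minimal $G$ has no vertex outside a $5$-clique with two neighbors in that clique.
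In particular, its $5$-cliques are pairwise disjoint.
\end{lem}
\begin{proof}
Two 5-cliques with a common vertex share at least three vertices, because of the
degree bound. So the second statement follows from the first.

Let $Q=\set{q_1,\ldots,q_5}$ be a clique, and let $x\notin Q$ be adjacent to $q_1$
and $q_2$. By Lemma~\ref{three}, no vertex outside $Q$ has three neighbors in $Q$.
Let $O_i$ be the set of neighbors of $q_i$ outside $Q$. Given a coloring of $G-Q$,
let $B_i$ be the set of colors used on $O_i$. Each $q_i$ has a list of length at
least 7. So by Fact~\ref{hall}, the coloring extends to $G$ if
\begin{equation}\label{extend}
\mbox{no color is in all five $B_i$, and any four $B_i$ meet in length at most 3.}
\end{equation}
We will add edges to $G-Q$ so that every coloring satisfies~\eqref{extend}. Each
vertex will gain at most as many edges as it lost, so by minimality the new graph
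must contain $K_6$. By Lemma~\ref{six}, this $K_6$ uses at least three edges that
are not in $G$.

First suppose that $O_1\cap O_2=\set x$. Write $O_1=\set{x,y_1}$ and
$O_2=\set{x,y_2}$. For $i\in\set{3,4,5}$, form $G_i$ from $G-Q$ by joining $x$ to
each vertex of $O_i$ and joining $y_1$ to $y_2$ (if both exist). In each coloring of
$G_i$ we have $B_1\cap B_2=\ph(x)$, $B_1\cap B_i\subseteq\ph(y_1)$,
$B_2\cap B_i\subseteq\ph(y_2)$, and $\ph(x)\cap B_i=\emptyset$. So~\eqref{extend}
holds. Thus, for each $i$, we added exactly three edges, none of them is in $G$, and
all of them lie in a 6-clique of $G_i$.

Some $O_i$ with $i\ge3$ contains neither $y_1$ nor $y_2$, so $x$ is adjacent in $G$
to both $y_1$ and $y_2$. Hence, for every $i$, the 6-clique consists of $x,y_1,y_2$,
two vertices of $O_i$ that are non-adjacent to $x$ in $G$, and a neighbor $s_i$ of
$x$. The set $O_3\cup O_4\cup O_5$ has at least three vertices, and $y_1$ has at
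most four neighbors besides $q_1$ and $x$. So this set has exactly three vertices,
$O_3,O_4,O_5$ are its three pairs, and $s_3=s_4=s_5$. But now
$O_3\cup O_4\cup O_5\cup\set{s_3}$ is a 4-clique to which both $y_1$ and $y_2$ are
complete. This contradicts Lemma~\ref{four}.

So instead $O_1=O_2=\set{x,y}$. For distinct $i,j\in\set{3,4,5}$, form $G_{ij}$ from
$G-Q$ by joining $x$ to each vertex of $O_i$ and $y$ to each vertex of $O_j$. In
each coloring of $G_{ij}$ we have $B_1=B_2$, $B_1\cap B_i\subseteq\ph(y)$,
$B_1\cap B_j\subseteq\ph(x)$, and $B_1\cap B_i\cap B_j=\emptyset$.
So~\eqref{extend} holds. The resulting 6-clique consists of $x$, $y$, and a 4-clique
$T_{ij}$ of $G$. In particular, $xy\in E(G)$, so $x$ has at most three neighbors
outside $Q\cup\set y$. Each $T_{ij}$ contains at least two of them, so any two of
these 4-cliques intersect.

Let $T=T_{34}$. By symmetry, assume that two of the new edges in its 6-clique are
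incident to $x$. So $O_3$ consists of two vertices of $T$ that are non-adjacent to
$x$ in $G$. Each vertex of $T$ has a neighbor in $\set{x,q_3}$ and another in
$\set{y,q_4}$, so it has at most four neighbors outside $Q\cup\set{x,y}$. Hence
$|T\cup T_{45}|\le5$, and $T_{45}$ contains some $a\in O_3$. Since $a$ is
non-adjacent to $x$, we have $a\in O_4$. Thus $a\notin O_5$, so $a$ is adjacent to
$y$. Now the neighbors of $a$ are exactly $q_3$, $q_4$, $y$, and the rest of $T$,
which gives $T_{45}=T$. The same argument gives $T_{54}=T$. But then $a\in T_{54}$,
so $a\in O_5$, a contradiction.
\end{proof}

A vertex in a 5-clique is a \emph{clique vertex}; every other vertex is
\emph{plain}. The \emph{mates} of a clique vertex $q$ are the other four vertices of
its 5-clique. Its remaining neighbors, of which there are at most two, are its
\emph{outer neighbors}, and they form the set $O(q)$.

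Let $p=1/\chif(G)$, so $p<\frac2{11}$. From an optimal fractional coloring we get a
random independent set $I$ that contains each vertex with probability exactly $p$.
By linear programming duality, there is a nonzero weighting $w:V(G)\to[0,\infty)$
for which the maximum weight of an independent set is $p\,w(V(G))$. Every weight is
positive, since if $w(v)=0$, then $\chif(G-v)\ge\chif(G)$, contrary to minimality.
The expected weight of $I$ is also $p\,w(V(G))$. So \emph{$I$ is always an
independent set of maximum weight}, and in particular it is maximal.

Let $k(v)$ be the number of neighbors of $v$ in $I$. We say that $v$ \emph{hangs on}
$z$ if $z$ is the only neighbor of $v$ in $I$. In that case $w(v)\le w(z)$, as
otherwise we could trade $z$ for $v$.

\begin{lem}\label{weights}
In a minimal $G$, each vertex $v$ has at most two neighbors of weight less than
$w(v)$. In each $5$-clique $Q$, at least four vertices have the largest weight in
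$Q$.
\end{lem}
\begin{proof}
We have $k(v)\ge1$ with probability $1-p$, and the expected value of $k(v)$ is at
most $6p$. So $k(v)=1$ with probability at least $2(1-p)-6p$, which exceeds $3p$.
Since $v$ hangs on any one neighbor with probability at most $p$, at least four of
its neighbors have weight at least $w(v)$.

Suppose that exactly $t$ vertices of $Q$ have the largest weight in $Q$, and let $q$
be one of them. The set $I$ contains one of these $t$ vertices or a vertex of
$O(q)$; otherwise we could add $q$ to $I$, remove any lighter mate, and increase the
weight. So $(t+2)p\ge1$, which gives $t\ge4$.
\end{proof}

Now fix an outcome $I$. A clique vertex $z\in I$ is \emph{loose} if all four of its
mates hang on it, and \emph{half-loose} if exactly three do. In both cases $z$ is
\emph{mobile}. An \emph{exit} of $z$ is a mate that hangs on $z$ and has weight
$w(z)$. By Lemma~\ref{weights}, a loose vertex has at least three exits and a
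half-loose vertex has at least two. Moving a mobile vertex to an exit costs no
weight, and this lets us make room for other vertices.

\begin{fact}\label{exchange}
Let $J$ be an independent set disjoint from $I$, and let $R\subseteq I$. Suppose
that the vertices of $I\setminus R$ with a neighbor in $J$ are $z_1,\ldots,z_r$, and
that these are mobile vertices whose $5$-cliques avoid $J$. If each $z_i$ has at
least $i+|J\setminus N(z_i)|$ exits, then $w(J)\le w(R)$.
\end{fact}
\begin{proof}
For $i=1,\ldots,r$ in turn, choose an exit of $z_i$ that has no neighbor in $J$ and
no neighbor among the exits already chosen. This is possible by Lemma~\ref{two}:
each of these vertices is adjacent to at most one exit of $z_i$, and those adjacent
to $z_i$ are adjacent to none. In $I$, replace $R$ by $J$ and each $z_i$ by its
chosen exit. The result is independent, so its weight is at most $w(I)$.
\end{proof}

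For $v\notin I$, let $t_1$ and $t_2$ count the loose and the half-loose neighbors of
$v$ that are not mates of $v$. Let $t_0=k(v)-t_1-t_2$ and
\[
\sigma(v)=t_0+\tfrac12t_1+\tfrac34t_2.
\]
We call $v$ \emph{needy} if $\sigma(v)<2$. These will be the vertices that still
have negative charge after our first discharging rule.

Every needy vertex $v$ has $t_0=1$. Clearly $t_0\le1$. If $t_0=0$, then either
$t_1+t_2\le2$, or $t_1+t_2=3$ and $t_2\le1$. List the neighbors of $v$ in $I$ with
the half-loose ones first. Fact~\ref{exchange}, with $J=\set v$ and $R=\emptyset$,
gives $w(v)\le0$, a contradiction.

The neighbor counted by $t_0$ is the \emph{host} of $v$, and $v$ is its
\emph{guest}. Note that every guest of a mobile vertex is one of its mates. Since
$\sigma(v)<2$, the vertex $v$ has at most one other neighbor in $I$; this is its
\emph{anchor}. So $2-\sigma(v)$ equals 1 if $v$ hangs on its host, equals $\frac12$
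if $v$ has a loose anchor, and equals $\frac14$ if $v$ has a half-loose anchor. In
the last case we call $v$ \emph{weak}.

\begin{lem}\label{pairs}
Every guest $v$ of a vertex $z$ has $w(v)\le w(z)$. If $v$ and $v'$ are non-adjacent
guests of $z$, and they are not both weak, then $w(v)+w(v')\le w(z)$.
\end{lem}
\begin{proof}
Apply Fact~\ref{exchange} with $R=\set z$, and with $J=\set v$ or $J=\set{v,v'}$.
The 5-clique of an anchor avoids $J$, since a needy mate of that anchor would have
it as host. Each anchor is non-adjacent to at most one vertex of $J$. There are at
most two anchors, and if there are two, then one is loose; list that one second.
\end{proof}

We will count each clique vertex at only half of its weight. Let $\hw(v)=w(v)$ if
$v$ is plain, and $\hw(v)=\frac12w(v)$ otherwise. A clique vertex $q$ is
\emph{exposed} if $O(q)$ consists of two adjacent plain vertices, each of weight at
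most $w(q)$. The \emph{allowance} of a clique vertex $q$, which does not depend on
$I$, is
\[
n(q)=\begin{cases}
w(q)&\mbox{if $q$ is exposed,}\\
\max\set{0,\;w(q)-\hw(O(q))}&\mbox{otherwise.}
\end{cases}
\]
For a clique vertex $z\in I$, let $\rho(z)$ be $w(z)$ minus the largest weight of a
mate of $z$ that is a guest of $z$. If there is no such mate, let $\rho(z)=w(z)$. By
Lemma~\ref{pairs}, $0\le\rho(z)\le w(z)$. If $z$ is mobile, then $\rho(z)=0$.

\begin{lem}\label{fees}
Let $q$ be a clique vertex that is not exposed and whose $5$-clique avoids $I$. If
$A$ is the set of clique vertices in $N(q)\cap I$, then
$n(q)\le\frac12\sum_{a\in A}\rho(a)$.
\end{lem}
\begin{proof}
Let $R=N(q)\cap I$, so $R\subseteq O(q)$ and $w(q)\le w(R)$. We claim that
\begin{equation}\label{rho}
w(q)\le\rho(a)+w(R\setminus\set a)\qquad\mbox{for each $a\in A$.}
\end{equation}
If no mate of $a$ is a guest of $a$, then this just says $w(q)\le w(R)$. Otherwise,
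let $v$ be the heaviest such mate. By Lemma~\ref{two}, $q$ and $v$ are non-adjacent.
The only possible neighbor of $J=\set{q,v}$ in $I\setminus R$ is the anchor of $v$,
which has at least two exits. So Fact~\ref{exchange} gives $w(q)+w(v)\le w(R)$,
which is~\eqref{rho}.

If $A=\emptyset$, then $w(q)\le w(R)=\hw(R)$, so $n(q)=0$. If $A=\set a$,
then~\eqref{rho} gives $w(q)-\hw(R)\le\rho(a)-\frac12w(a)\le\frac12\rho(a)$. If
$A=\set{a,b}$, then averaging the two instances of~\eqref{rho} gives
$w(q)-\hw(R)\le\frac12(\rho(a)+\rho(b))$.
\end{proof}

We are ready for the discharging argument.

\begin{maintheorem}
Let $\Delta\ge 6$. Every $K_\Delta$-free graph $G$ with maximum degree at most
$\Delta$ has $\chif(G)\le\Delta-\frac12$.
\end{maintheorem}

\begin{proof}
We use induction on $\Delta$. King~\cite{King} proved that every graph with
$\omega(G)>\frac23(\Delta(G)+1)$ has an independent set that meets all of its
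maximum cliques. So if $\Delta\ge7$, then $G$ has a maximal independent set that
meets every $(\Delta-1)$-clique. Deleting this set leaves a $K_{\Delta-1}$-free
graph with maximum degree at most $\Delta-1$, and restoring it costs one color. Thus
we may assume that $\Delta=6$ and that $G$ is minimal.

For each outcome $I$, we assign the initial charges
\[
\ch(v)=\begin{cases}3\hw(v)&\mbox{if $v\in I$,}\\
(k(v)-2)\hw(v)&\mbox{if $v\notin I$.}\end{cases}
\]
The expected value of $\ch(v)$ is $(3p+d(v)p-2(1-p))\hw(v)\le(11p-2)\hw(v)<0$. So
the expected total charge is negative. We also use a \emph{bank}, which starts with
charge 0. We will move charge so that, for every outcome, each vertex ends
nonnegative, and so that the expected final charge of the bank is nonnegative. This
contradiction will prove the theorem.

We apply the following four rules in order.
\begin{enumerate}
\item[(R1)] Each loose vertex takes $\frac12\hw(x)$ from each outer neighbor $x$.
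Each half-loose vertex takes $\frac14\hw(x)$ from each outer neighbor $x$.
\item[(R2)] Each needy vertex $v$ takes $(2-\sigma(v))\hw(v)$ from its host. This
amount is the \emph{deficit} of $v$.
\item[(R3)] Each clique vertex $q\in I$ takes $\frac12n(q)$ from the bank.
\item[(R4)] For each clique vertex $q$ whose 5-clique avoids $I$, the bank collects
\emph{fees} as follows. If $q$ is exposed, then its unique neighbor in $I$ pays
$n(q)$. Otherwise, each clique vertex $a\in N(q)\cap I$ pays
$\min\set{n(q),\frac12\rho(a)}$.
\end{enumerate}
\bigskip

\textbf{The bank:}
Fix a clique vertex $q$. With probability $p$, the bank gives $\frac12n(q)$ to $q$.
With probability $1-5p$, the 5-clique of $q$ avoids $I$, and then by
Lemma~\ref{fees} the fees for $q$ sum to at least $n(q)$. Since $1-5p>\frac p2$, the
expected final charge of the bank is nonnegative.

\textbf{Vertices outside $I$:}
After (R1), each $v\notin I$ has charge $(\sigma(v)-2)\hw(v)$. If this is negative,
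then (R2) raises it to 0.

It remains to consider a vertex $z\in I$. Let $W=w(z)$. By Lemma~\ref{pairs}, each
guest of $z$ has weight at most $W$. So each guest has deficit at most $W$, and each
weak guest has deficit at most $\frac14W$. Both bounds are halved for a guest that
is a clique vertex.

\textbf{Plain vertices:}
Now $z$ starts with charge $3W$. Suppose first that $z$ pays a fee, necessarily for
an exposed vertex $q$. Write $O(q)=\set{z,x}$. Since $q$ hangs on $z$ and is
exposed, $w(q)=W$. By Lemma~\ref{pairs}, every other guest of $z$ is adjacent to
$q$, so by Lemma~\ref{two} the only other possible guest is $x$. Each vertex for
which $z$ pays a fee is a guest of $z$, and $x$ is plain, so $z$ pays just one fee.
Thus $z$ loses at most $\frac12W+W+W<3W$.

So assume that $z$ pays no fee, and let $T$ be its set of guests. Since $z$ is
plain, $T$ contains no 4-clique. Call a guest \emph{heavy} if it has weight $W$. By
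Lemma~\ref{weights}, at most two guests are not heavy. By Lemma~\ref{pairs}, a heavy
guest is adjacent to each other guest, unless both are weak.

Let $T'\subseteq T$ contain no guest that is both heavy and weak. We claim that the
deficits in $T'$ sum to at most $\omega(G[T'])\,W$. If $T'$ is a clique, this is
clear. Otherwise, its only non-adjacent pair consists of the two guests that are not
heavy. Their deficits sum to at most $W$, either by Lemma~\ref{pairs} or because
both are weak. This proves the claim.

If no guest is both heavy and weak, then taking $T'=T$ shows that $z$ loses at most
$3W$. Otherwise, let $T'$ be the set of guests that are not weak. A heavy weak guest
is complete to $T'$, so $\omega(G[T'])\le2$. If $z$ has $j$ weak guests, then it
loses at most $\min\set{2,6-j}W+\frac j4W\le3W$.

\textbf{Mobile vertices:}
Now $z$ starts with charge $\frac32W$. It pays no fees, since $\rho(z)=0$, and all
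of its guests are mates. Let $f=1$ if $z$ is loose, and $f=\frac12$ if $z$ is
half-loose. A mate that hangs on $z$ takes at most $\frac12W$, and any other mate
takes at most $\frac14W$. So $z$ loses at most $\frac32W+\frac f2W$. By (R1) and
(R3), it gains
\[
\tfrac f2\hw(O(z))+\tfrac12n(z)\ge\tfrac f2\bigl(\hw(O(z))+n(z)\bigr)\ge\tfrac f2W.
\]

\textbf{Other clique vertices:}
Again $z$ starts with $\frac32W$, and if $z$ is exposed, then (R3) adds $\frac12W$.
Write $\rho=\rho(z)$. By Lemma~\ref{two}, no outer neighbor of $z$ is adjacent to a
mate of $z$. So Lemma~\ref{pairs} implies that each outer guest either has weight at
most $\rho$ or is weak. In both cases,
\begin{equation}\label{outer}
\mbox{the deficit of an outer guest is at most $\tfrac12(W+\rho)$.}
\end{equation}

Suppose that $\rho=0$, so $z$ pays no fees. At most two mates hang on $z$, so its
mates take at most $2(\frac12W)+2(\frac14W)=\frac32W$. Thus we may assume that $z$
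has an outer guest. By Lemma~\ref{pairs}, every outer guest is weak, and so is every
mate that is a guest of weight $W$. By Lemma~\ref{weights}, at most one mate has
weight less than $W$. So $z$ loses at most
$2(\frac14W)+3(\frac18W)+\frac12W<\frac32W$.

Suppose instead that $\rho>0$. Now each mate that is a guest has weight at most
$W-\rho$. By Lemma~\ref{weights} there is at most one such mate, and it takes at
most $\frac12(W-\rho)$. This leaves $z$ with at least $W+\frac12\rho$, plus
$\frac12W$ if $z$ is exposed. For $x\in O(z)$, let the \emph{cost} of $x$ be its
deficit (if it is a guest of $z$) plus the fee that $z$ pays for it. Each fee is at
most $\frac12\rho$. A positive fee for $x$ requires that $x$ is a clique vertex with
$n(x)>0$; since $z\in O(x)$, this implies $w(x)>\frac12W$. So a guest costs at most
$W$, and an outer neighbor that is not a guest costs at most $\frac12\rho$. Hence we
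may assume that $O(z)$ consists of two guests, $x$ and $x'$.

Suppose that $x$ and $x'$ are non-adjacent. If both are weak, then together they
cost at most $\frac12W+\rho\le W+\frac12\rho$. Otherwise $w(x)+w(x')\le W$ by
Lemma~\ref{pairs}. Then at most one of them has a positive fee, so together they
again cost at most $W+\frac12\rho$.

Finally, suppose that $x$ and $x'$ are adjacent. If both are plain, then $z$ is
exposed. By~\eqref{outer}, together they cost at most
$W+\rho\le\frac32W+\frac12\rho$. So assume that $x$ is a clique vertex. By
Lemma~\ref{two}, $x'$ is not a mate of $x$, so $O(x)=\set{z,x'}$. Thus
$n(x)\le\max\set{0,\frac12W-\hw(x')}$. If $\hw(x')\le\frac12W$, then $x$ costs at
most $W-\hw(x')$ and $x'$ costs at most $\hw(x')+\frac12\rho$. If
$\hw(x')>\frac12W$, then $x'$ is plain and $n(x)=0$. Now $x$ costs at most
$\frac12W$, and by~\eqref{outer} $x'$ costs at most $\frac12(W+\rho)$. In each case
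the total cost is at most $W+\frac12\rho$, so $z$ ends with nonnegative charge.
\end{proof}

We close with some limits of the proof. For $\Delta\ge9$, the conjecture of Borodin
and Kostochka predicts that we can save a whole color, and our argument saves only
half. For $\Delta\in\set{4,5}$, Edwards and King~\cite{EK} conjecture the bound
$\Delta-\frac13$, apart from the two exceptional graphs. Our argument does not reach
these cases, since smaller cliques have too few exits for Fact~\ref{exchange}.

The theorem in~\cite{CR} gives each vertex two colors from a finite set. The proofs
of Lemmas~\ref{four}--\ref{two} use only integer lengths, so they also work for such
colorings. But our discharging relies on linear programming duality, and it gives no
control on the denominators of the coloring. So we leave the following open.

\begin{question}
If $G$ has maximum degree at most $6$ and no $K_6$, can we always give each vertex
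two of $11$ colors so that adjacent vertices get disjoint pairs?
\end{question}

\section*{Acknowledgments}
The plan of sharing half of a vertex's colors to reduce configurations, and then
discharging, is taken from Cranston and Rabern~\cite{CR}. Our initial charges are
based on the proof of the fractional Reed bound~\cite[Ch.~21]{MR}, which counts the
vertices with a single neighbor in a random maximum independent set. Deleting a
large clique and adding edges among its neighbors is a familiar step in this
area~\cite{Reed,KLP,EK}. In particular, Edwards and King also begin by limiting how
a vertex can attach to a $(\Delta-1)$-clique. The induction on $\Delta$ by hitting
maximum cliques goes back to Kostochka, and King, Lu, and Peng~\cite{KLP} used it
for fractional coloring.

\end{document}
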